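\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ol}{\overline}
\newcommand{\ac}{\widehat{c}}
\newcommand{\aD}{\widehat{\Delta}}
\newcommand{\adis}{\widehat{\operatorname{dis}}}
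\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\aCl}{\widehat{\operatorname{Cl}}}
\newcommand{\zero}{\operatorname{div}}
\newcommand{\ins}{\operatorname{ins}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Fr}{\operatorname{Fr}}

\begin{document}

\title[The arithmetic relative Bogomolov inequality]
{The arithmetic relative Bogomolov inequality\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Y$ be a family of projective arithmetic varieties of any relative
dimension, polarized by nef Hermitian line bundles. We prove that the arithmetic
discriminant divisor of a Hermitian vector bundle on $X$ is weakly positive at
every point $y$ such that the bundle is strongly semistable on the components of
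the fiber over $y$, with sections that are small on the whole of $Y(\CC)$. The
fiber may be reducible or non-reduced, and $y$ may have positive residue
characteristic. Kawaguchi and Moriwaki had treated smooth fibers of families of
curves, with smallness at finitely many points. We also prove a converse, and an
inequality for unstable bundles.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the positivity which the discriminant of a vector
bundle acquires on the base of a family when the bundle is semistable on one
fiber. For families of curves over a field this is Moriwaki's relative Bogomolov
inequality \cite{MoRB}, \cite{MoNef}. Kawaguchi and Moriwaki \cite{KM} found its
arithmetic counterpart. Our aim is to remove the restrictions which remained in
their theorem.

\medskip
We begin by fixing the situation. Let $f:X\to Y$ be a surjective morphism of
regular projective arithmetic varieties, of relative dimension $d\ge1$, such that
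$f_\QQ$ is flat. Let $(E,h)$ be a Hermitian vector bundle of rank $r\ge2$ on $X$,
and let $\ol H=(\ol H_1,\dots,\ol H_{d-1})$ be nef Hermitian $\QQ$-line bundles
on $X$. We put $\aD(E,h)=2r\ac_2(E,h)-(r-1)\ac_1(E,h)^2$ and
\[
\adis_{X/Y}(E,h;\ol H)=f_*\bigl(\aD(E,h)\cdot\ac_1(\ol H_1)\cdots\ac_1(\ol H_{d-1})\bigr).
\]
This is the class of a $\QQ$-line bundle on $Y$ with a continuous metric. Such a
class $\alpha$ is \emph{weakly positive at $y\in Y$ with respect to
$S\subseteq Y(\CC)$} if, for every ample Hermitian $\QQ$-line bundle $\ol B$ on
$Y$, some positive multiple of $\alpha+\ac_1(\ol B)$ has a section which does not
vanish at $y$ and has norm at most $1$ on $S$.

In \cite[Theorem~A and Theorem~8.1]{KM}, weak positivity is proved under the
following conditions: $d=1$ and the complex fibers are nodal curves; $y$ is a
closed point of $Y_\QQ$ with a smooth fiber on which $E$ is semistable; and $S$
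is a \emph{finite} set of points with smooth fibers on which $E$ is poly-stable.
The last condition reflects the proof, which estimates the analytic torsion of an
Einstein-Hermitian metric one fiber at a time. Thus the sections obtained there
are not known to be small in the usual sense, that is, on all of $Y(\CC)$.

Let $F$ be an irreducible component of a geometric fiber $X_{\bar y}$ of
dimension $d$, with its reduced structure. We say that $H$ is
\emph{non-degenerate on $F$} if the $1$-cycle $H_1\cdots H_{d-1}\cdot F$ is not
numerically trivial. This is automatic if $d=1$, or if the $H_i$ are ample on $F$.
We say that $E$ is \emph{strongly $H$-semistable on $F$} if, in addition, $E$ is
slope semistable with respect to this cycle on the normalization of $F$, and so
are all its Frobenius pull-backs when the characteristic is positive. Our main
result is the following.

\begin{Main}[cf. Corollary~\ref{cor:main}]\label{thm:A}
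Let $y$ be any point of the scheme $Y$ with $\dim X_y=d$. If $E$ is strongly
$H$-semistable on every irreducible component of $X_{\bar y}$, then
$\adis_{X/Y}(E,h;\ol H)$ is weakly positive at $y$ with respect to $Y(\CC)$.
\end{Main}

Nothing is assumed about $E$ on the other fibers. If the hypothesis holds at every
point of $Y$, then a multiple of the discriminant plus any ample class is generated
by small sections. If it holds at one point, then the discriminant is
pseudo-effective. The theorem of \cite{KM} allows $Y$ to be quasi-projective; in
that case we obtain weak positivity with respect to every compact set
(Corollary~\ref{cor:quasiproj}).

Weak positivity cannot be replaced by the existence of a small section of a
multiple of the discriminant itself (Example~\ref{ex:elliptic}), and
non-degeneracy cannot be dropped (Example~\ref{ex:degenerate}). Moreover, at the
points considered in \cite{KM} our hypothesis is also necessary.

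\begin{Main}[cf. Theorem~\ref{thm:converse}]\label{thm:B}
Let $y$ be a closed point of $Y_\QQ$, and suppose that $H$ is non-degenerate on
every irreducible component of $X_{\bar y}$. Then the following are equivalent.
\begin{enumerate}
\item $E$ is $H$-semistable on the normalization of every such component.
\item For every metric $h$ on $E$, the class $\adis_{X/Y}(E,h;\ol H)$ is weakly
positive at $y$ with respect to $Y(\CC)$.
\item The height of $y$ with respect to $\adis_{X/Y}(E,h;\ol H)$ is bounded below
as $h$ varies.
\end{enumerate}
\end{Main}

Theorem~\ref{thm:A} is the limiting case of an inequality for bundles which need
not be semistable. Let $\ol\xi$ be the normalized tautological $\QQ$-line bundle
on $\PP(E)$ (\S\ref{sub:intersection}). Let $\ins_H(E|_F)$ be the difference
between the maximal slope of $E$ on $F$, stabilized under Frobenius, and the slope
of $E$ (\S\ref{sub:ins}).

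\begin{Main}[cf. Corollary~\ref{cor:main}]\label{thm:C}
Let $\ol A$ be a nef Hermitian $\QQ$-line bundle on $X$ such that $\ol\xi+\ol A$
is nef on $\PP(E)$. Let $k$ be a positive integer, and $y$ a point of $Y$ with
$\dim X_y=d$, such that
\[
(rk+1)\ins_H(E|_F)<(A\cdot H_1\cdots H_{d-1}\cdot F)
\]
for every irreducible component $F$ of $X_{\bar y}$. Then
\[
\adis_{X/Y}(E,h;\ol H)+\frac{r^2(r+1)}{k}\Bigl(1-\frac{k+1}{(rk+1)^2}\Bigr)
f_*\bigl(\ac_1(\ol A)^2\cdot\ac_1(\ol H_1)\cdots\ac_1(\ol H_{d-1})\bigr)
\]
is weakly positive at $y$ with respect to $Y(\CC)$.
\end{Main}

We do not claim that the constant here is optimal.

\medskip
Let us compare these results with other work. For $Y=\Spec(O_K)$, weak positivity
means that the arithmetic degree is non-negative. This inequality is due to
Miyaoka \cite{Mi}, Moriwaki \cite{MoBG} and Soul\'e \cite{So} when $d=1$, and to
Moriwaki \cite{MoABG} when the $\ol H_i$ are all equal and arithmetically ample.
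Gao \cite{Gao} has passed to adelic limits in it. Zhang \cite{Zh1}, \cite{Zh2} has
proved height inequalities for relatively nef adelic line bundles on fibrations.
On $\PP(E)$ they give the discriminant inequality for a nef adelic polarization
whose underlying line bundle is ample. These are inequalities between numbers, and
they bound from below the heights of the points of $Y$ with semistable fiber.
Ballaÿ \cite{Ba} and Qu and Yin \cite{QY} showed how to pass from generic lower
bounds for heights to pseudo-effectivity. That route, however, does not give a
section which is non-zero at a prescribed point.

As in \cite{MoRB} and \cite{KM}, our sections are determinants of maps between
cohomology groups. The proof differs in three respects. First, norms are
estimated only outside sets of small measure, and Hartogs' lemma makes the
estimates uniform at the very end. Hence singular complex fibers never have to be
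analyzed. Second, we compare two twists of $\ol\xi$ by means of a pencil of small
sections. This tolerates a small instability, and needs neither Einstein-Hermitian
metrics nor analytic torsion. Third, we lower the relative dimension by passing to
the universal hyperplane section, and return to $Y$ by taking a coefficient of a
polynomial. Since some instability is allowed, an asymptotic restriction theorem
is enough for this step, and we prove one in every characteristic.

Sections~\ref{sec:measurable}--\ref{sec:ins} contain the preparations.
Theorems~\ref{thm:A} and~\ref{thm:C} are proved in \S\ref{sec:proof}.
Theorem~\ref{thm:B} and the examples are in \S\ref{sec:converse}.

\section{Arithmetic divisors with measurable Green functions}\label{sec:measurable}

\subsection{Notation and sections of ample line bundles}
As in \cite{KM}, an arithmetic variety is an integral scheme, flat and
quasi-projective over $\ZZ$, with smooth generic fiber. Except in
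Corollary~\ref{cor:quasiproj}, it will be projective. Hermitian metrics are
$C^\infty$ and invariant under complex conjugation unless otherwise stated. We
write line bundles additively and omit evident pull-backs. A section is
\emph{small} if its sup norm is at most $1$.

A Hermitian $\QQ$-line bundle on $X$ is \emph{nef} if its curvature is
semipositive and its degrees on all vertical and horizontal curves are
non-negative. It is \emph{ample} if some positive multiple $\ol L$ is a Hermitian
line bundle with the following property.
\begin{enumerate}
\item[(A)] $L$ is very ample, $c_1(\ol L)>0$, and there is $c>0$ such that, for all
large $n$, the group $H^0(X,nL)$ has a basis of sections with sup norms at most
$e^{-cn}$.
\end{enumerate}
Ample bundles are nef. If $L$ is ample and $c_1(\ol L)>0$, then $\ol L$ becomes
ample when its norm is multiplied by a small constant. By the arithmetic
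Nakai-Moishezon theorem \cite[Theorem~4.2]{ZhPos}, the sum of a nef bundle and an
ample bundle is ample.

We recall three analytic facts. Let $V$ be a compact complex manifold of dimension
$w$ with a smooth volume form $\mu$. For a Hermitian line bundle $\ol L$ on $V$,
put $b_{\ol L}=\sum_i\|e_i\|^2$, where $\{e_i\}$ is an $L^2$-orthonormal basis of
$H^0(V,L)$.
\begin{enumerate}
\item[(B1)] For fixed $\ol L_1,\ol L_2$ we have $b_{n_1\ol L_1+n_2\ol L_2}\le Cn^w$
whenever $n\ge\max\{1,|n_1|,|n_2|\}$. Equivalently,
$\|s\|_{\sup}^2\le Cn^w\|s\|_{L^2}^2$ for all sections $s$. This is the submean
inequality on balls of radius $n^{-1/2}$, so $C$ is locally uniform in smooth
families.
\item[(B2)] If $c_1(\ol L)>0$, then $n^{-w}b_{n\ol L}\,\mu\to c_1(\ol L)^w/w!$
uniformly \cite{Ti}, \cite{Bou}.
\item[(B3)] Let $c_1(\ol L)>0$, let $V'$ be a closed submanifold, and let
$\epsilon>0$. For large $n$, every section $s$ of $nL$ on $V'$ has an extension to
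$V$ with sup norm at most $e^{\epsilon n}\|s\|_{\sup}$ \cite[Theorem~A.1]{Bost}.
\end{enumerate}

The second part of the next lemma is a weak form of a theorem of Qu and Yin
\cite{QY}. Sections of this kind are also used in \cite{Zh2}.

\begin{Lemma}\label{lem:sections}
Let $\dim X\ge2$, and let $\ol L$ satisfy \textup{(A)}. For all large $m$ there
exist:
\begin{enumerate}
\item generators $t_0,\dots,t_N$ of the group $H^0(X,mL)$ such that
$\log(N+1)$ and $\sup_{X(\CC)}\bigl|\log\sum_j\|t_j\|^2\bigr|$ are $O(\log m)$;
\item a non-zero $s\in H^0(X,mL)$, with smooth divisor on $X_\QQ$, and $c_m\in\RR$
such that $\log\|s\|^2-c_m$ has norm $O(\log m)$ in $L^1(X(\CC))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take an orthonormal basis of $H^0(X,mL)\otimes\RR$ with respect to a volume form
invariant under conjugation. It is also an orthonormal basis of the space of complex
sections. Round each of its members to an integral section, using the basis in (A).
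The errors are exponentially small and the rank is polynomial in $m$. By (B2), the
rounded sections together with the basis in (A) have the required properties.

(2) Put $s_u=\sum u_jt_j$ for $u\in[0,1]^{N+1}$. Then $\log\|s_u\|^2\le O(\log m)$
everywhere. For $\alpha,\beta\in\CC$ we have
$\int_0^1\log|v\alpha+\beta|^2dv\ge\log|\alpha|^2-C$ with an absolute constant $C$.
Hence $\int\log\|s_u(x)\|^2du\ge-O(\log m)$ uniformly in $x$. So the $L^1$-norm of
$\log\|s_u\|^2$ is $O(\log m)$ on average, and therefore for some $u$. This norm is
continuous in $u$ where $s_u\neq0$. We may thus take $u$ rational, and general in
the sense of Bertini's theorem. Clearing denominators adds a constant to
$\log\|s_u\|^2$.
\end{proof}

\subsection{Almost positivity and weak positivity}
Let $Y$ be a normal projective arithmetic variety, $y$ a point at which $Y$ is
regular, and $\vol$ a smooth probability measure on $Y(\CC)$. We consider pairs
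$(D,g)$, where $D$ is a Weil $\QQ$-divisor on $Y$ and $g$ is a real measurable
function on $Y(\CC)$, defined almost everywhere. Let $\aCl(Y)$ be the space of these
pairs modulo the rational multiples of the pairs $(\zero\varphi,-\log|\varphi|^2)$,
where $\varphi$ is a non-zero rational function. We write $a(g)$ for the class of
$(0,g)$. A line bundle defined outside codimension two, with a measurable metric,
has the class $(\zero s,-\log\|s\|^2)$, where $s$ is any non-zero rational section.

A class is \emph{continuous} on an open set $V\subseteq Y(\CC)$ if $g$ agrees on $V$
almost everywhere with a continuous Green function for $D$. We then take $g$ to be
that function. Such a class is \emph{semi-ample at $y$ with respect to
$S\subseteq V$} if it has a representative with $D\ge0$, $y\notin\Supp D$ and
$g\ge0$ on $S$. A class $\alpha$ is \emph{weakly positive} at $y$ with respect to
$S$ if $\alpha+\ac_1(\ol B)$ is semi-ample in this sense for every ample Hermitian
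$\QQ$-line bundle $\ol B$. Then $\alpha$ is the limit of the semi-ample classes
$\alpha+\frac1n\ac_1(\ol B)$, as the definition in \cite[\S3.5]{KM} requires.

We call a pair $(D,g)$ \emph{$\eta$-good} if
\[
D\ge0,\qquad y\notin\Supp D,\qquad \vol\{g<0\}\le\eta .
\]
We say that $\alpha\in\aCl(Y)$ is \emph{almost positive at $y$}, and write
$\alpha\succeq0$, if $\alpha+\ac_1(\ol B)$ has an $\eta$-good representative for
every ample $\ol B$ and every $\eta>0$. These classes form a convex cone. By (A),
an ample class has a $0$-good representative whose Green function is bounded below
by a positive constant.

\begin{Lemma}\label{lem:closed}
Let $\alpha,\gamma_1,\dots,\gamma_l\in\aCl(Y)$. Suppose that
\[
\alpha_n=\alpha+\sum_i c_{i,n}\gamma_i+a(\phi_n)\succeq0\qquad(n=1,2,\dots),
\]
where the $c_{i,n}$ are rational and tend to $0$, and $\limsup_n\phi_n\le0$ almost
everywhere. Then $\alpha\succeq0$.
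\end{Lemma}

\begin{proof}
Fix an ample class $\beta$ and $\eta>0$. The sheaf of a Weil divisor is invertible
at $y$, and becomes globally generated after a sufficiently ample twist. So, for
some $t$, each class $t\beta\pm\gamma_i$ has a representative with an effective
divisor avoiding $y$. Increasing $t$ makes these representatives $\eta$-good,
because a measurable function is bounded outside a set of small measure. Hence
$\beta-c_{i,n}\gamma_i$ has an $\eta$-good representative for large $n$. So does
$\beta-a(\phi_n)$, since $\vol\{\phi_n>c\}\to0$ for every $c>0$. Therefore
\[
\alpha+(l+2)\beta=(\alpha_n+\beta)+\sum_i(\beta-c_{i,n}\gamma_i)+(\beta-a(\phi_n))
\]
has an $(l+2)\eta$-good representative.
\end{proof}

\begin{Proposition}\label{prop:hartogs}
If $\alpha\succeq0$ and $\alpha$ is continuous on $V$, then $\alpha$ is weakly
positive at $y$ with respect to every compact set $S\subseteq V$.
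\end{Proposition}

\begin{proof}
Let $\beta$ be an ample class, and $(D_n,g_n)$ a $2^{-n}$-good representative of
$\alpha+\beta$. Choose a Green function $g^0$ for $D_1$ with smooth curvature
$\theta$, and put $\psi=g_1-g^0$. The function $\psi$ is measurable, and continuous
on $V$. Since $(D_n,g_n)$ and $(D_1,g_1)$ have the same class, we can write
\[
g_n=\psi-v_n,\qquad dd^cv_n+\theta=\delta_{D_n(\CC)}\ge0,
\]
with $v_n$ a $\theta$-plurisubharmonic function on $Y(\CC)$. By the Borel-Cantelli
lemma, $\limsup v_n\le\psi$ almost everywhere.

We use the compactness theorem and Hartogs' lemma for such functions
\cite[Theorems~3.2.12 and~3.2.13]{Ho}, on each connected component of $Y(\CC)$. The
functions $v_n-\sup v_n$ are relatively compact in $L^1$. If $\sup v_n$ were
unbounded above, a subsequence of $v_n$ would therefore tend to $+\infty$ almost
everywhere, which is impossible. So we may assume that $v_n$ either tends uniformly
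to $-\infty$ or converges in $L^1$ to a $\theta$-plurisubharmonic function $v$. In
the second case $v\le\psi$ almost everywhere, and hence everywhere on $V$. In both
cases $\limsup_n\sup_S(v_n-\psi)\le0$. Now $\beta$ has a $0$-good representative with
Green function at least $c>0$. Adding it to $(D_n,g_n)$ for a large $n$, we see that
$\alpha+2\beta$ is semi-ample at $y$ with respect to $S$.
\end{proof}

\subsection{Intersection classes and the discriminant}\label{sub:intersection}
Let $\varpi:P\to Y$ be a morphism from a projective arithmetic variety, and
$W\subseteq P$ a closed subscheme of pure dimension $\dim Y+w$, where $w\ge-1$. For
Hermitian $\QQ$-line bundles $\ol L_0,\dots,\ol L_w$ on $P$ we set
\[
\langle\ol L_0\cdots\ol L_w\mid W\rangle
=\varpi_*\bigl(\ac_1(\ol L_0)\cdots\ac_1(\ol L_w)\cdot(W,0)\bigr)\in\aCl(Y),
\]
and we omit $W$ if $W=P$. This product requires no regularity \cite[\S2.4]{KM}. It
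is symmetric and multilinear, and satisfies the projection formula. For $w=-1$ it is
$(\varpi_*[W],0)$. If a section $s$ of $L_0$ is not a zero divisor on $W$, then
\begin{multline}\label{eq:cut}
\langle\ol L_0\cdots\ol L_w\mid W\rangle=
\langle\ol L_1\cdots\ol L_w\mid W\cap\zero s\rangle\\
-a\Bigl(z\mapsto\int_{W_z}\log\|s\|^2\,c_1(\ol L_1)\cdots c_1(\ol L_w)\Bigr).
\end{multline}
Over the open set where $\varpi$ is flat, $\langle\ol L_0\cdots\ol L_w\rangle$ is the
class of Deligne's pairing. It is continuous there by \cite{MoCont}.

Now let $\ol E=(E,h)$ be a Hermitian vector bundle of rank $r$ on $X$, and
$\pi:P=\PP(E)\to X$ the bundle of lines in $E$. Put $\zeta=\ac_1(\ol{\OO(1)})$. For
regular $X$, Mourougane's calculation \cite{Mou} gives constants $\kappa,\kappa'$,
depending only on $r$, such that
\[
\pi_*\zeta^r=-\ac_1(\ol E)+a(\kappa),\qquad
\pi_*\zeta^{r+1}=\ac_1(\ol E)^2-\ac_2(\ol E)+a(\kappa'c_1(\ol E)).
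\]
For any $X$, let $\ol\xi$ be $\ol{\OO(1)}+\frac1r\det\ol E$, with the metric rescaled
by a constant so that $\ac_1(\ol\xi)=\zeta+\frac1r\ac_1(\ol E)-a(\kappa/r)$. For
regular $X$ we then have
\begin{equation}\label{eq:segre}
\pi_*\ac_1(\ol\xi)^{r-1}=1,\qquad\pi_*\ac_1(\ol\xi)^{r}=0,\qquad
\pi_*\ac_1(\ol\xi)^{r+1}=-\frac1{2r}\aD(\ol E).
\end{equation}
Indeed, expansion gives these formulae up to a term $a(\kappa''c_1(\ol E))$ in the
last one, where $\kappa''$ depends only on $r$. Since $\ol\xi$ and $\aD$ are unchanged
when $\ol E$ is twisted by a Hermitian line bundle, $\kappa''=0$. This cancellation
is also worked out in \cite{Gao}. Consequently, for $f:X\to Y$ as in the
introduction and $\varpi=f\circ\pi$,
\begin{equation}\label{eq:dis}
\adis_{X/Y}(\ol E;\ol H)=-2r\langle\ol\xi^{r+1}\ol H_1\cdots\ol H_{d-1}\rangle .
\end{equation}
If $X$ or $Y$ is not regular, we take \eqref{eq:dis} as the definition.

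\section{Asymptotics of the determinant of cohomology}

The methods of this section adapt to a relative situation the proofs of the
arithmetic Hilbert-Samuel formula by Abbes and Bouche \cite{AB} and of the
arithmetic Siu inequality by Yuan \cite{Yu}.

\subsection{Restriction to a divisor}
We keep $\varpi:P\to Y$ and $W$ as in \S\ref{sub:intersection}, and suppose that the
generic fiber of $W\to Y$ is smooth. A fixed K\"ahler form on $P(\CC)$ gives a volume
form $\mu$ on $W_z$ for general $z\in Y(\CC)$. Let $\ol L$ be a Hermitian line bundle
with no higher cohomology on the generic fiber of $W\to Y$. The line bundle
$\det R\varpi_*(L|_W)$ is defined on the regular locus of $Y$ \cite{KnM}, and its
fiber $\det H^0(W_z,L)$ at a general point has the $L^2$-metric. We denote its class
by $\lambda(W,\ol L)\in\aCl(Y)$.

For a continuous function $\chi\ge0$ on $W_z$, let $\sT_\chi(\ol L)$ be the
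endomorphism of $H^0(W_z,L)$ associated with the Hermitian form
$\int\chi\|\cdot\|^2\mu$. Let $s$ be a section of $\ol L'$ which is not a zero divisor
on $W$. Suppose that $W'=W\cap\zero s$ has smooth generic fiber, and that $L$ and
$L-L'$ have no higher cohomology on the generic fiber of $W$. Let
$\rho:H^0(W_z,L)\to H^0(W'_z,L)$ be the restriction map. The exact sequence
$0\to(L-L')|_W\to L|_W\to L|_{W'}\to0$ gives
\begin{multline}\label{eq:exact}
\lambda(W,\ol L)-\lambda(W,\ol L-\ol L')\\
=\lambda(W',\ol L)+a\bigl(-\log\det\sT_{\|s\|^2}(\ol L-\ol L')+\log\det\rho\rho^*\bigr).
\end{multline}
The two determinants compare the induced and the quotient metrics with the
$L^2$-metrics.

\begin{Lemma}\label{lem:toeplitz}
Suppose that $\log\chi$ is integrable on $W_z$.
\begin{enumerate}
\item $\log\det\sT_\chi(\ol L)\ge\int\log\chi\cdot b_{\ol L}\,\mu$.
\item If $c_1(\ol L)>0$ and $\chi$ is smooth, then
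$n^{-w}\log\det\sT_\chi(n\ol L)\to\frac1{w!}\int\log\chi\cdot c_1(\ol L)^w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), take an orthonormal basis $\{e_i\}$ of eigenvectors and apply Jensen's
inequality to the probability measures $\|e_i\|^2\mu$. The lower bound in (2) follows
from (1) and (B2). For the upper bound put $\chi'=\chi+\epsilon$, and apply (1) to the
function $1/\chi'$ and the volume form $\chi'\mu$. If $b'$ denotes the function $b$
for this volume form, we get
\[
\log\det\sT_\chi(n\ol L)\le\log\det\sT_{\chi'}(n\ol L)\le
\int\log\chi'\cdot b'_{n\ol L}\,\chi'\mu .
\]
Now use (B2) and let $\epsilon\to0$.
\end{proof}

\subsection{A Hilbert-Samuel formula}
For a sequence in $\aCl(Y)$ we write $\alpha_n=o(n^w)$ if
\[
\alpha_n=\sum_{i=1}^lc_{i,n}\gamma_i+a(\phi_n),
\]
with fixed classes $\gamma_i$, rational numbers $c_{i,n}=o(n^w)$, and
$\phi_n(z)=o(n^w)$ for almost every $z$. For $w\ge0$, the partial sums of such a
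sequence are $o(n^{w+1})$.

\begin{Proposition}\label{prop:HS}
If $\ol M$ is an ample Hermitian line bundle on $P$, then
\[
\lambda(W,n\ol M)=\frac{n^{w+1}}{(w+1)!}\langle\ol M^{w+1}\mid W\rangle+o(n^{w+1}).
\]
\end{Proposition}

\begin{proof}
We use induction on $w$. If $w=-1$, then $W$ is finite over every point of
codimension one of $Y$, and $\lambda(W,n\ol M)=(\varpi_*[W],0)$.

Let $w\ge0$. Choose a closed point in the closure of each associated point of $W$.
For large $l$, some section of $lM$ is non-zero at all these points. This property
is kept if we add any section multiplied by the product of their residue
characteristics. The sections so obtained are Zariski dense in
$H^0(P,lM)\otimes\QQ$. By Bertini's theorem we thus find $s\in H^0(P,lM)$ which is
not a zero divisor on $W$, and for which $W'=W\cap\zero s$ has smooth generic fiber.

Apply \eqref{eq:exact} with $\ol L=n\ol M$ and $\ol L'=l\ol M$. By (B1) and (B3), the
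logarithms of the eigenvalues of $\rho\rho^*$ are uniformly $o(n)$. There are
$O(n^{w-1})$ of them, and none if $w=0$. So $\log\det\rho\rho^*=o(n^w)$. By
Lemma~\ref{lem:toeplitz}, the hypothesis of induction and \eqref{eq:cut},
\[
\lambda(W,n\ol M)-\lambda(W,(n-l)\ol M)
=\frac{l\,n^w}{w!}\langle\ol M^{w+1}\mid W\rangle+o(n^w).
\]
Summation over each residue class modulo $l$ gives the proposition.
\end{proof}

\subsection{A one-sided estimate over a family of curves}
Let $f:X\to Y$ be a surjective morphism of projective arithmetic varieties of relative
dimension one. Let $\pi:P=\PP(E)\to X$ with $\rk E=r\ge2$, and put
$\varpi=f\circ\pi$.

\begin{Proposition}\label{prop:onesided}
Let $\ol A$ on $X$ and $\ol M$ on $P$ satisfy \textup{(A)}, and let $k$ be a positive
integer. Suppose that $\ol L=\ol M-k\ol A$ is ample on the generic fiber of $\varpi$.
Then there are measurable functions $\epsilon_m$ on $Y(\CC)$, indexed by an infinite
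set of positive integers and tending to $0$ almost everywhere, with the following
property. For each $m$, as $n\to\infty$ through multiples of $m$,
\[
\lambda(P,n\ol M)-\lambda(P,n\ol L)=
\frac{n^{r+1}}{(r+1)!}\bigl(\langle\ol M^{r+1}\rangle-\langle\ol L^{r+1}\rangle\bigr)
+a(\phi_{m,n})+o(n^{r+1}),
\]
where $\phi_{m,n}\le n^{r+1}\epsilon_m$.
\end{Proposition}

\begin{proof}
Take $s\in H^0(X,mA)$ and $c_m$ as in Lemma~\ref{lem:sections}(2). Put
$\psi_m=\log\|s\|^2-c_m$, $\Gamma=\zero s$ and $W=\pi^{-1}(\Gamma)$. For
$0\le j\le kn/m$ let $\ol L_j=n\ol M-jm\ol A$. These bundles run from $n\ol M$ to
$n\ol L$. For large $n$, none of them has higher cohomology on the generic fiber of
$\varpi$, by Kodaira vanishing. Thus \eqref{eq:exact} gives
\begin{equation}\label{eq:step}
\lambda(P,\ol L_j)-\lambda(P,\ol L_{j+1})=\lambda(W,\ol L_j)+a(\chi_j).
\end{equation}
We estimate the two terms on the right. All estimates are uniform in $j$.

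{\bf Step 1.} Let $e$ be the degree of $M^{r-1}$ on a fiber of $\pi$. The vector
bundle $\pi_*(nM)$ has rank $\nu_n=e\,n^{r-1}/(r-1)!+O(n^{r-2})$. For large $l$,
choose a section $s'$ of $lA$ which is not a zero divisor on $\Gamma$. The scheme
$\Gamma\cap\zero s'$ has dimension $\dim Y-1$, and $\|s'\|$ is constant on each
component of $W_z$. Hence \eqref{eq:exact} and \eqref{eq:cut} show that twisting any
bundle $n\ol M+i\ol A$ by $l\ol A$ adds $\nu_nl\langle\ol A\mid\Gamma\rangle$ to
$\lambda(W,\cdot)$. Using two consecutive values of $l$, we get
\[
\lambda(W,\ol L_j)=\lambda(W,n\ol M)-jm\,\nu_n\langle\ol A\mid\Gamma\rangle .
\]
On the other hand, the projection formula for $W\to\Gamma$ gives
\[
\langle\ol L_j^r\mid W\rangle=n^r\langle\ol M^r\mid W\rangle
-jm\,r\,n^{r-1}e\,\langle\ol A\mid\Gamma\rangle .
\]
Therefore, by Proposition~\ref{prop:HS} for $W$,
\begin{equation}\label{eq:W}
\lambda(W,\ol L_j)=\frac1{r!}\langle\ol L_j^r\mid W\rangle+o(n^r).
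\end{equation}

{\bf Step 2.} Fix a general $z$. By (B1), $\log\det\rho\rho^*\le O(n^{r-1}\log n)$.
So Lemma~\ref{lem:toeplitz}(1) gives
\[
\chi_j(z)\le-c_m\,h^0(P_z,L_{j+1})-\int_{P_z}\psi_m\,b_{\ol L_{j+1}}\mu+o(n^r).
\]
By the Riemann-Roch theorem,
$h^0(P_z,L_{j+1})=\frac1{r!}\int_{P_z}c_1(\ol L_j)^r+O(n^{r-1})$. Both
$b_{\ol L_{j+1}}\mu$ and $|c_1(\ol L_j)^r|$ are bounded by a constant times $n^r\mu$,
and by (B1) this constant does not depend on $m$. Hence
\begin{equation}\label{eq:chi}
\chi_j(z)\le-\frac1{r!}\int_{P_z}\log\|s\|^2c_1(\ol L_j)^r
+C(z)\,n^r\int_{P_z}|\psi_m|\mu+o(n^r).
\end{equation}
Here $C(z)$ is independent of $m$, $n$ and $j$, and can be taken continuous on the
open set over which $\varpi_\CC$ is smooth.

{\bf Step 3.} By \eqref{eq:cut}, the main terms of \eqref{eq:W} and \eqref{eq:chi}
add up to $\frac m{r!}\langle\ol A\,\ol L_j^r\rangle$. Their sum over $0\le j<kn/m$ is
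a Riemann sum:
\[
\sum_j\frac m{r!}\langle\ol A\,(n\ol M-jm\ol A)^r\rangle
=\frac{n^{r+1}}{(r+1)!}\bigl(\langle\ol M^{r+1}\rangle-\langle\ol L^{r+1}\rangle\bigr)
+o(n^{r+1}).
\]
Summing \eqref{eq:step}, we obtain the stated formula with
$\epsilon_m(z)=\frac km\,C(z)\int_{P_z}|\psi_m|\mu$. Since $\psi_m/m\to0$ in
$L^1(X(\CC))$, Fubini's theorem shows that $\epsilon_m\to0$ almost everywhere along a
subsequence.
\end{proof}

\section{Instability and hyperplane sections}\label{sec:ins}

\subsection{A measure of instability}\label{sub:ins}
Let $F$ be an integral projective variety of dimension $d\ge1$ over an algebraically
closed field. Let $H=(H_1,\dots,H_{d-1})$ be nef $\QQ$-line bundles and $E$ a vector
bundle of rank $r$ on $F$. We define
\[
\ins_H(E)=\sup_{g,\,\cS}\ \frac1{\deg g}
\Bigl(\frac{c_1(\cS)}{\rk\cS}-\frac{g^*c_1(E)}{r}\Bigr)\cdot g^*H_1\cdots g^*H_{d-1},
\]
where $g:F'\to F$ runs over the projective alterations and $\cS$ over the non-zero
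subbundles of $g^*E$. This number is non-negative. It is finite because $E$ embeds in
a direct sum of line bundles. It is positively homogeneous and subadditive in each
$H_i$. Pulling back by an alteration multiplies it by the degree, since any two
alterations are dominated by a third.

Suppose that $F$ is normal. A saturated subsheaf of $E$ becomes a subbundle of the same
degree after a blowing-up. Every alteration is dominated by a generically Galois
alteration of the source of a power of the Frobenius morphism $\Fr$, and the maximal
destabilizing subsheaf descends along a generically Galois alteration. Hence
\begin{equation}\label{eq:Lmax}
\ins_H(E)=\lim_{i\to\infty}p^{-i}\mu_{\max}(\Fr^{i*}E)-\mu(E)
\end{equation}
in characteristic $p>0$, and $\ins_H(E)=\mu_{\max}(E)-\mu(E)$ in characteristic zero.
So, for any $F$ and any ample $A$, the bundle $E$ is strongly $H$-semistable on $F$ if
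and only if $\ins_H(E)=0$ and $(A\cdot H_1\cdots H_{d-1})>0$.

We need two theorems of Langer \cite[Theorems~2.7 and~3.2]{La}. Let $D_1,\dots,D_{n-1}$
be nef divisors on a smooth projective variety of dimension $n\ge2$, with numerically
non-trivial product. First, every torsion free sheaf has a Frobenius pull-back whose
Harder-Narasimhan quotients with respect to $(D_1,\dots,D_{n-1})$ are strongly
semistable. Second, a strongly semistable torsion free sheaf $\cQ$ satisfies
$\Delta(\cQ)\cdot D_2\cdots D_{n-1}\ge0$, where
$\Delta(\cQ)=2(\rk\cQ)c_2(\cQ)-(\rk\cQ-1)c_1(\cQ)^2$. In characteristic zero, no
Frobenius pull-back is taken.

\subsection{An asymptotic restriction theorem}
The following proof combines Langer's use of Bogomolov's inequality on a family of
hyperplane sections \cite[\S3]{La} with an estimate for a syzygy bundle, in the spirit
of Flenner \cite{Fl}.

\begin{Proposition}\label{prop:restriction}
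Let $d\ge2$ and $F\subseteq\PP^n$. Let $H'=(H_1,\dots,H_{d-2})$ be ample, and let
$H_{d-1}=\OO_F(1)$. There is a constant $C$ with the following property. Let $m\ge1$,
and let $t_0,\dots,t_N$ span the space of restrictions to $F$ of forms of degree $m$.
Let $F_m$ be the geometric generic member of the family $\sum u_jt_j=0$. Then
\[
\ins_{H'}(E|_{F_m})\le m\ins_H(E)+C\sqrt m .
\]
\end{Proposition}

\begin{proof}
Note that $F_m$ is integral by Bertini's theorem. Write $J=H_{d-1}$, and let $\cK$ be
the kernel of $(t_j):\OO_F^{N+1}\to mJ$. The relations among the monomials of degree
$m$ on $\PP^n$ are generated by linear ones. The bundle $\cK$ is a quotient of the
direct sum of a trivial bundle and the restriction of this bundle of relations. Hence
$\cK\otimes J$ is globally generated.

Fix a smooth projective alteration $F'\to F$ \cite{dJ}. Let $I\subset F'\times\PP^N$ be
the divisor $\sum u_jt_j=0$. It is the bundle of lines in $\cK$ over $F'$, so it is
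smooth. Put $G=\OO_{\PP^N}(1)$ and $\Omega=H_1\cdots H_{d-2}$. For $\sigma:I\to F'$ we have
\begin{equation}\label{eq:push}
\sigma_*G^{N-1}=1,\qquad\sigma_*G^N=mJ,\qquad G^{N+1}=0 .
\end{equation}
On $I$ we use slopes with respect to $G^N\Omega$. These are the slopes on the generic
fiber of $I\to\PP^N$. An alteration of $F_m$ with a subbundle is defined over a finite
extension of the function field of $\PP^N$. It therefore spreads out to an alteration of
the total family, with the same normalized slope. Thus the instability of $\sigma^*E$ on
$I$ is at least $\deg(F'/F)\ins_{H'}(E|_{F_m})$. It is enough to bound it by
$m\iota+C\sqrt m$, where $\iota$ is the instability of $E$ on $F'$. Below, intersection
numbers are taken on $F'$ or $I$, and $v=J^2\Omega>0$.

Choose a Frobenius pull-back $E'$ of $E$, by the $q$-th power map, such that the
Harder-Narasimhan quotients $\cQ_1,\dots,\cQ_l$ of $\sigma^*E'$ are strongly semistable.
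In characteristic zero take $q=1$. Put $r_i=\rk\cQ_i$ and write
\[
q^{-1}c_1(\cQ_i)=r_i\Bigl(D_i+\frac{c_1(E)}r\Bigr)-b_iG,\qquad x_i=D_i\cdot J\Omega ,
\]
with $\QQ$-divisors $D_i$ on $F'$ and $b_i\in\QQ$. Then $\sum b_i=0$ and
$\sum r_ix_i=0$. By \eqref{eq:push} and \eqref{eq:Lmax}, we have $x_1>\dots>x_l$, and the
instability of $\sigma^*E$ is $mx_1$. Since $E$ embeds in a direct sum of copies of a
fixed multiple of $J$, the number $x_1$ is bounded above independently of $m$. Hence all
the $x_i$ are bounded. Put $B_i=b_1+\dots+b_i$.

{\bf Step 1.} We claim that
\begin{equation}\label{eq:first}
B_i\ge0\qquad\text{and}\qquad vB_i\ge\sum_{j\le i}r_j(x_j-\iota).
\end{equation}
The $i$-th term of the filtration has rank $R=r_1+\dots+r_i$ and determinant
$\sigma^*\Lambda-qB_iG$, where $\Lambda$ is a line bundle on $F'$. Its inclusion in
$\sigma^*E'$ defines a non-zero form of degree $qB_i$ on $\cK$, with values in the
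decomposable vectors of $\bigwedge^RE'\otimes\Lambda^{-1}$. In particular $B_i\ge0$.
Evaluate this form on a general section of $\cK\otimes J$. We obtain a non-zero map
$\Lambda-qB_iJ\to\bigwedge^RE'$ with decomposable values. It determines a saturated
subsheaf of $E'$ of rank $R$, whose degree is at least $(\Lambda-qB_iJ)\cdot J\Omega$. The
slope of this subsheaf is at most $q(\mu(E)+\iota)$, which gives \eqref{eq:first}.

{\bf Step 2.} We have $\Delta(\cQ_i)\cdot G^{N-1}\Omega\ge0$ by Langer's theorem, and
\[
\frac{\Delta(\sigma^*E')}r=\sum_i\frac{\Delta(\cQ_i)}{r_i}
-q^2\sum_ir_i\Bigl(D_i-\frac{b_i}{r_i}G\Bigr)^2 .
\]
Intersect with $G^{N-1}\Omega$ and divide by $q^2$. By \eqref{eq:push} and the Hodge index
inequality $vD_i^2\Omega\le x_i^2$, we get
\[
2m\sum_ib_ix_i\le\frac{\Delta(E)\cdot\Omega}r+\frac1v\sum_ir_ix_i^2\le C_1,
\]
with $C_1$ independent of $m$.

{\bf Step 3.} Suppose that $x_1>\iota$, and let $i_0$ be the last index with
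$x_{i_0}>\iota$. Then $i_0<l$, because $x_l\le0\le\iota$. By \eqref{eq:first},
$vB_i\ge x_1-\iota$ for $i\le i_0$. Summation by parts yields
\[
\frac{C_1}{2m}\ge\sum_ib_ix_i=\sum_{i<l}B_i(x_i-x_{i+1})
\ge\frac{(x_1-\iota)(x_1-x_{i_0+1})}v\ge\frac{(x_1-\iota)^2}v .
\]
Thus $mx_1\le m\iota+C\sqrt m$ in all cases.
\end{proof}

\section{The proof of the relative inequality}\label{sec:proof}

\subsection{Statement and outline}\label{sub:statement}
For the induction and for Corollary~\ref{cor:quasiproj}, we work in a situation slightly
more general than that of the introduction. Let $f:X\to Y$ be a surjective morphism of
projective arithmetic varieties of relative dimension $d\ge1$, with $Y$ normal. Let
$y\in Y$ be a point such that $Y$ is regular at $y$, $X$ is regular along $X_y$, and
$\dim X_y=d$. Then $f$ is flat over a neighborhood of $y$, and $X_y$ is Cohen-Macaulay of
pure dimension $d$.

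Let $\ol E$ be a Hermitian vector bundle of rank $r\ge2$, and let $P=\PP(E)$ and $\ol\xi$ be
as in \S\ref{sub:intersection}. Let $\ol A,\ol H_1,\dots,\ol H_{d-1}$ be nef Hermitian
$\QQ$-line bundles on $X$ such that $\ol\xi+\ol A$ is nef. For a positive integer $k$, put
$\delta=1/(rk+1)$ and
\[
\Theta_k=\Bigl\langle\bigl((\ol\xi+\ol A)^{r+1}-(k+1)(\ol\xi+\delta\ol A)^{r+1}\bigr)
\ol H_1\cdots\ol H_{d-1}\Bigr\rangle\in\aCl(Y).
\]

\begin{Theorem}\label{thm:key}
Suppose that
\begin{equation}\label{eq:hyp}
\ins_H(E|_F)<\delta\,(A\cdot H_1\cdots H_{d-1}\cdot F)
\end{equation}
for every irreducible component $F$ of $X_{\bar y}$. Then $\Theta_k$ is almost positive at
$y$.
\end{Theorem}

The proof is by induction on $d$. For $d=1$ we embed $k+1$ copies of the direct image of
$n(\xi+\delta A)$ into that of $n(\xi+A)$, take a determinant, and let $n\to\infty$. For
$d\ge2$ we apply the hypothesis of induction to the universal hyperplane section over
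$Y\times\PP^N$.

In both cases we may assume that \emph{$\ol A$, $\ol\xi+\ol A$ and the $\ol H_i$ are ample}.
Indeed, $\xi$ and its curvature are positive along the fibers of $\pi$, so there is an ample
$\ol A'$ on $X$ such that $\ol\xi+\ol A'$ is ample. Replace $\ol A$ by
$(1-\epsilon)\ol A+\epsilon\ol A'$, and $\ol H_i$ by $\ol H_i+\epsilon\ol A'$. By
subadditivity the left side of \eqref{eq:hyp} increases by at most $O(\epsilon)$, so
\eqref{eq:hyp} persists for small rational $\epsilon>0$. Since $\Theta_k$ is a polynomial in
$\epsilon$, Lemma~\ref{lem:closed} allows us to let $\epsilon\to0$.

\subsection{The case of curves}
Let $d=1$. For a sufficiently divisible positive integer $l$, put
\[
\ol M=l(\ol\xi+\ol A),\qquad\ol L=l(\ol\xi+\delta\ol A),\qquad\ol A_1=lr\delta\ol A .
\]
Then $\ol M=\ol L+k\ol A_1$, and $\ol M$ and $\ol A_1$ satisfy (A). We have to show that
\[
\Theta=\langle\ol M^{r+1}\rangle-(k+1)\langle\ol L^{r+1}\rangle\succeq0 .
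\]

\begin{Claim}\label{claim:pencil}
For a suitable $l$, there are small sections $s_0,s_1$ of $\ol A_1$ with no common zero on
$X_y$.
\end{Claim}

\begin{proof}
Take a closed point $y_0$ in the closure of $y$ with $\dim X_{y_0}=1$, and let $p$ be its
residue characteristic. Some multiple of $A_1$ has two sections on $X$ with no common zero on
$X_{y_0}$. Express high powers of them in the basis given by (A), and reduce the coefficients
modulo $p$ to the range $[0,p)$. The resulting sections are small, and have the same
restrictions to $X_{y_0}$ as these powers. Since $f$ is proper, they have no common zero on
$X_y$.
\end{proof}

Since $A_1$ is ample, neither section vanishes on a component of $X_y$. So neither is a zero
divisor on the Cohen-Macaulay scheme $P_y$.

\begin{Claim}\label{claim:vanishing}
$L$ is ample on $P_y$, and $H^0(P_y,n(L-A_1))=0$ for large $n$.
\end{Claim}

\begin{proof}
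Choose a rational $\delta'<\delta$ for which \eqref{eq:hyp} still holds. Let $F$ be a component
of $X_{\bar y}$, and put $P_F=\PP(E|_F)$. A curve in $P_F$ which dominates $F$ gives a line
subbundle of the pull-back of $E$ to that curve. So, by the definition of $\ins$, the class
$\xi+\delta'A$ is nef on $P_F$. As $\xi+A$ is ample, so is $L$ on $P_F$, and hence on $P_y$.

Next, $L-A_1=l(\xi-(r-1)\delta A)$. On $P_F$ we have $\xi^r=0$, and therefore
\[
(\xi+\delta'A)^{r-1}\cdot(L-A_1)=l(r-1)(\delta'-\delta)\deg(A|_F)<0 .
\]
Hence $H^0(P_F,n(L-A_1)+cA_1)=0$ for each fixed $c$ and all large $n$. The sheaf
$\OO_{X_{\bar y}}$ is pure of dimension one. It therefore has a finite filtration whose quotients
are torsion free sheaves on components $F$. Each quotient embeds in a direct sum of copies of
some $cA_1|_F$. Pulling this filtration back by the flat morphism $\pi$, we get the claim.
\end{proof}

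\begin{Claim}\label{claim:det}
$\lambda(P,n\ol M)-(k+1)\lambda(P,n\ol L)\succeq0$ for large $n$.
\end{Claim}

\begin{proof}
Consider the homomorphism
\[
(nL)^{\oplus(k+1)}\longrightarrow nM,\qquad
(v_0,\dots,v_k)\longmapsto\sum_{j=0}^kv_j\,s_0^{jn}s_1^{(k-j)n}.
\]
It is injective on global sections over $P_y$. Indeed, suppose that the sum is zero. Since
$s_1$ is invertible along the zeros of $s_0$, the section $v_0$ is divisible by $s_0^n$. So
$v_0=0$ by Claim~\ref{claim:vanishing}. Dividing by $s_0^n$ and repeating, we see that all the
$v_j$ are zero.

For large $n$, the group $H^0(P,nM)$ spans $H^0(P_y,nM)$ over $\kappa(y)$, by Serre vanishing on
$P\otimes_\ZZ\kappa(y)$. By (A), we can therefore choose small sections $e_1,\dots,e_q$ of
$n\ol M$ which give a basis of the cokernel of the above injection.

Let $U$ be the open set of regular points of $Y$ over which $f$ is flat. It contains $y$, and its
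complement has codimension at least two. On $U$, let $K^\bullet$ be the cone of the resulting
morphism of perfect complexes
\[
R\varpi_*(nL)^{\oplus(k+1)}\oplus\OO_U^{\oplus q}\longrightarrow R\varpi_*(nM).
\]
Let $t\in U$. For $i\ge2$ we have $H^i(P_t,nL)=H^i(X_t,\pi_*(nL))=0$, since $X_t$ is a curve. For
$i\ge1$ we have $H^i(P_t,nM)=0$, once $n$ is larger than a bound independent of $t$. Thus the
derived fibers of $K^\bullet$ have cohomology only in degrees $-1$ and $0$. Moreover, the fiber
at $y$ is acyclic, because $H^1(P_y,nL)=0$ for large $n$. So $K^\bullet$ is locally represented by
a square matrix, which is invertible at $y$. Its determinant is a section $\theta$ of
\[
\det R\varpi_*(nM)-(k+1)\det R\varpi_*(nL),
\]
regular on $U$ and non-zero at $y$ \cite{KnM}.

At a general complex point $z$, the value of $\theta$ is the determinant of
\[
H^0(P_z,nL)^{\oplus(k+1)}\oplus\CC^q\longrightarrow H^0(P_z,nM).
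\]
We may scale the K\"ahler form so that the fibers $P_z$ have volume at most one. Take an
orthonormal basis of each summand. Since $s_0$, $s_1$ and the $e_i$ are small, the images of the
basis vectors have $L^2$-norm at most one. Hadamard's inequality gives $\|\theta\|(z)\le1$. Hence
$(\zero\theta,-\log\|\theta\|^2)$ is $0$-good.
\end{proof}

The bundle $L$ is ample on the generic fiber of $\varpi$, because it is ample on $P_y$. Write the
class in Claim~\ref{claim:det} as
\[
(k+1)\bigl(\lambda(P,n\ol M)-\lambda(P,n\ol L)\bigr)-k\,\lambda(P,n\ol M).
\]
By Propositions~\ref{prop:HS} and~\ref{prop:onesided}, for $n$ divisible by $m$ it is equal to
\[
\frac{n^{r+1}}{(r+1)!}\,\Theta+a\bigl((k+1)\phi_{m,n}\bigr)+o(n^{r+1}),
\qquad\phi_{m,n}\le n^{r+1}\epsilon_m .
\]
Divide by $n^{r+1}/(r+1)!$ and let $n\to\infty$. Lemma~\ref{lem:closed} gives
$\Theta+a\bigl((k+1)(r+1)!\,\epsilon_m\bigr)\succeq0$. Letting $m\to\infty$, the same lemma gives
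$\Theta\succeq0$. This proves Theorem~\ref{thm:key} for $d=1$.

\subsection{The induction step}
Let $d\ge2$. The statement is homogeneous in $\ol J=\ol H_{d-1}$, so we may assume that $\ol J$
satisfies (A). Write $\Theta_k=\langle\Xi\cdot\ol J\rangle$. Here $\Xi$ is a homogeneous polynomial
in Hermitian $\QQ$-line bundles on $P$, whose degree $r+d-1$ is the relative dimension of $P$ over
$Y$. Let $e$ be its degree on the generic fiber, and $\omega_\Xi$ the corresponding polynomial in the
curvature forms. The letters $C$ and $C'$ will denote constants which depend only on the data fixed
so far.

{\bf Step 1.} For large $m$, take generators $t_0,\dots,t_N$ of $H^0(X,mJ)$ as in
Lemma~\ref{lem:sections}(1). Let $\ol G$ be $\OO(1)$ on $\PP^N_\ZZ$ with the Fubini-Study metric. Let
$Z\subset X\times\PP^N$ be the divisor of the section $\sigma=\sum u_jt_j$ of $m\ol J+\ol G$. It is a
projective bundle over $X$. Put $Y'=Y\times\PP^N$, and let $y'$ be the generic point of
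$\PP^N_{\kappa(y)}$.

The morphism $Z\to Y'$ has relative dimension $d-1$, and satisfies the conditions of
\S\ref{sub:statement} at $y'$. The components of $Z_{\bar y'}$ are the geometric generic hypersurface
sections $F_m$ of the components $F$ of $X_{\bar y}$. For large $m$, the map
$\operatorname{Sym}^mH^0(X,J)\to H^0(X,mJ)$ is surjective, so Proposition~\ref{prop:restriction}
applies to each $F$. Together with \eqref{eq:hyp}, it gives
\[
\ins_{H'}(E|_{F_m})<m\delta\,(A\cdot H_1\cdots H_{d-1}\cdot F)
=\delta\,(A\cdot H_1\cdots H_{d-2}\cdot F_m)
\]
for large $m$. The pull-backs of our nef bundles are nef. By the hypothesis of induction, the class
$\Theta'=\langle\Xi\mid P\times_XZ\rangle\in\aCl(Y')$ is therefore almost positive at $y'$.

{\bf Step 2.} Apply \eqref{eq:cut} to $\sigma$ on $P\times\PP^N$. By the projection formula,
\begin{equation}\label{eq:universal}
\Theta'=m\Theta_k+e\,\ac_1(\ol G)+a(\psi),\qquad
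\psi(z,u)=\int_{P_z}\log\|\sigma(\cdot,u)\|^2\,\omega_\Xi .
\end{equation}
Let $du$ be the invariant probability measure on $\PP^N(\CC)$. For a non-zero form $\Phi$ of degree
$l$, put $\|\Phi\|^2=|\Phi(u)|^2/|u|^{2l}$. We use the standard inequality \cite[\S1.4]{BGS}
\begin{equation}\label{eq:stoll}
\sup\log\|\Phi\|^2-\int\log\|\Phi\|^2du\le l\sum_{j=1}^N\frac1j\le l\,(1+\log N).
\end{equation}
For $x\in X(\CC)$ we have $\sup_u\|\sigma(x,u)\|^2=\sum_j\|t_j(x)\|^2$. So \eqref{eq:stoll} with
$l=1$ and Lemma~\ref{lem:sections}(1) show that $\int\bigl|\log\|\sigma(x,u)\|^2\bigr|du=O(\log m)$,
uniformly in $x$. On a fiber, the measure $|\omega_\Xi|$ is bounded by a fixed multiple of the top
power of a K\"ahler form of $P(\CC)$. Its mass is therefore bounded independently of $z$. Hence
\begin{equation}\label{eq:average}
\int|\psi(z,u)|\,du\le C\log m\qquad\text{for almost every }z .
\end{equation}

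{\bf Step 3.} Let $\ol B$ be ample on $Y$, and let $\eta>0$. The bundle $\ol B+\ol G$ is ample on
$Y'$, as one sees by multiplying the bases in (A) by monomials. So
$\Theta'+\ac_1(\ol B)+\ac_1(\ol G)$ has an $\eta$-good representative $(D',g')$, for the measure
$\vol\times du$. Let $(D,g)$ represent $m\Theta_k+\ac_1(\ol B)$. By \eqref{eq:universal}, there are a
positive integer $n$ and a form
\[
\Phi=\sum_I\varphi_Iu^I,\qquad\varphi_I\in H^0(Y,\OO_Y(nD)),
\]
of degree $l=n(e+1)$, such that
\[
nD'=nD\times\PP^N+\zero\Phi,\qquad ng'=ng+n\psi-\log\|\Phi\|^2 .
\]
Here the $\varphi_I$ are regarded as rational functions on $Y$. Since $y'\notin\Supp D'$, one of the
coefficients, say $\varphi$, generates $\OO_Y(nD)$ at $y$.

For $z$ outside a set of measure at most $4\eta$, each of the following conditions holds on a set of
$u$ of measure at least $3/4$:
\begin{gather*}
g'(z,u)\ge0,\qquad\psi(z,u)\le4C\log m,\\
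\log\|\Phi(z,u)\|^2\ge\sup_{u'}\log\|\Phi(z,u')\|^2-4l(1+\log N).
\end{gather*}
This follows from Fubini's theorem, \eqref{eq:average} and \eqref{eq:stoll}, respectively, by Markov's
inequality. Some $u$ satisfies all three conditions. Moreover, Cauchy's inequality on the torus
$|u_0|=\dots=|u_N|$ gives $|\varphi(z)|^2\le(N+1)^l\sup_{u'}\|\Phi(z,u')\|^2$. As $l=n(e+1)$ and
$\log(N+1)=O(\log m)$, we conclude that
\[
\log|\varphi(z)|^2\le ng(z)+nC'\log m ,
\]
where $C'$ does not depend on $m$, $\ol B$ or $\eta$. Thus
\[
\Bigl(D+\frac1n\zero\varphi,\ g-\frac1n\log|\varphi|^2+C'\log m\Bigr)
\]
is a $4\eta$-good representative of $m\Theta_k+a(C'\log m)+\ac_1(\ol B)$. Hence
$\Theta_k+a\bigl(C'\frac{\log m}m\bigr)\succeq0$. Letting $m\to\infty$ and using
Lemma~\ref{lem:closed}, we complete the proof of Theorem~\ref{thm:key}. \qed

\subsection{Consequences}

\begin{Corollary}\label{cor:main}
In the situation of \S\ref{sub:statement}, let $S$ be any compact subset of the open set of $Y(\CC)$
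over which $f_\CC$ is flat.
\begin{enumerate}
\item If $E$ is strongly $H$-semistable on every irreducible component of $X_{\bar y}$, then
$\adis_{X/Y}(\ol E;\ol H)$ is weakly positive at $y$ with respect to $S$.
\item If $X$ and $Y$ are regular and \eqref{eq:hyp} holds for every component, then the class in
Theorem~\ref{thm:C} is weakly positive at $y$ with respect to $S$.
\end{enumerate}
If $f_\QQ$ is flat we may take $S=Y(\CC)$. Thus Theorems~\ref{thm:A} and~\ref{thm:C} hold.
\end{Corollary}

\begin{proof}
The classes in question are continuous over the flat locus. By Proposition~\ref{prop:hartogs}, it is
enough to show that they are almost positive at $y$.

(1) Take an ample $\ol A$ such that $\ol\xi+\ol A$ is nef. The left side of \eqref{eq:hyp} is zero and
the right side is positive, so $\Theta_k\succeq0$ for all $k$. The classes $\Theta_k/(k+1)$ lie in a
fixed finite dimensional space, and tend to $-\langle\ol\xi^{r+1}\ol H_1\cdots\ol H_{d-1}\rangle$. We
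conclude by Lemma~\ref{lem:closed} and \eqref{eq:dis}.

(2) By \eqref{eq:segre} and the projection formula,
\[
\Theta_k=\frac k{2r}\,\adis_{X/Y}(\ol E;\ol H)+\binom{r+1}2\bigl(1-(k+1)\delta^2\bigr)
f_*\bigl(\ac_1(\ol A)^2\cdot\ac_1(\ol H_1)\cdots\ac_1(\ol H_{d-1})\bigr).
\]
Multiplying by $2r/k$, we obtain the class in Theorem~\ref{thm:C}.
\end{proof}

The next statement contains \cite[Theorem~8.1]{KM}.

\begin{Corollary}\label{cor:quasiproj}
Let $f:X\to Y$ be a projective morphism of regular quasi-projective arithmetic varieties, with $f_\QQ$
flat of relative dimension one. Let $y\in Y_\QQ$, and suppose that $E$ is semistable on the
normalization of every irreducible component of $X_{\bar y}$. Then, for every compact set
$S\subseteq Y(\CC)$, there is a Hermitian line bundle $\ol B$ on $Y$ such that
$\adis_{X/Y}(E,h)+\epsilon\,\ac_1(\ol B)$ is semi-ample at $y$ with respect to $S$ for all rational
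$\epsilon>0$.
\end{Corollary}

\begin{proof}
Extend $f$ to a morphism $f_1:X_1\to Y_1$ of projective arithmetic varieties, with $Y_1$ normal and
$f_1^{-1}(Y)=X$, such that $E$ extends to a vector bundle on $X_1$. This is achieved by taking closures,
blowing up in the boundary and resolving the generic fibers. Choose a metric $h_1$ on the extension
which agrees with $h$ over a neighborhood of $S$. By Corollary~\ref{cor:main}, the discriminant of $h_1$
is weakly positive on $Y_1$ at $y$ with respect to $S$. By \eqref{eq:segre}, its restriction to $Y$ is
$\adis_{X/Y}(E,h_1)$. This differs from $\adis_{X/Y}(E,h)$ by $a(\gamma)$, with $\gamma=0$ near $S$. So we
may take for $\ol B$ the restriction of an ample bundle on $Y_1$.
\end{proof}

\section{The converse and two examples}\label{sec:converse}

We return to the situation of the introduction.

\subsection{Unstable fibers}
Let $y$ be a closed point of $Y_\QQ$ with residue field $K$, and let $\tilde y:\Spec(O_K)\to Y$ be the
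induced morphism. The height in Theorem~\ref{thm:B} is
\[
\operatorname{ht}(h)=\adeg\ \tilde y^*\adis_{X/Y}(E,h;\ol H).
\]
It is non-negative if the discriminant is weakly positive at $y$ with respect to $Y(\CC)$. So, in
Theorem~\ref{thm:B}, (1) implies (2) by Theorem~\ref{thm:A}, and (2) implies (3). The remaining
implication is the following theorem. It is a version, for singular fibers and nef polarizations, of the
familiar fact that Donaldson's functional \cite{Do} is unbounded below on an unstable bundle.

\begin{Theorem}\label{thm:converse}
If $\ins_H(E|_F)>0$ for some irreducible component $F$ of $X_{\bar y}$, then
$\inf_h\operatorname{ht}(h)=-\infty$.
\end{Theorem}

\begin{proof}
Put $\omega=c_1(\ol H_1)\cdots c_1(\ol H_{d-1})$. Fix a metric $h$, and let $u$ be a smooth self-adjoint
endomorphism of $(E,h)$, invariant under complex conjugation. Put $h_t=he^{-tu}$, and let $R_t$ be
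$\sqrt{-1}/2\pi$ times the curvature of $h_t$. We have
$\aD=\ac_1^2-2r\,\widehat{\operatorname{ch}}_2$. So the Bott-Chern variation formula \cite{GS} gives
\begin{equation}\label{eq:variation}
\operatorname{ht}(h_\tau)-\operatorname{ht}(h)=\sum_z\int_0^\tau dt\int_{X_z}
\bigl(\tr u\cdot\tr R_t-r\tr(uR_t)\bigr)\wedge\omega ,
\end{equation}
where $z$ runs over the complex points above $y$. The components of $X_z$ are counted with their
multiplicities. The formula is valid at singular fibers because the integrals of a smooth form over the
fibers of a flat family are continuous \cite{Ki}.

Let $F$ be a component of some $X_z$ on which $E$ is unstable, and let $\cS$ be the maximal destabilizing
subsheaf on the normalization of $F$. Let $F^\circ\subseteq F$ be the open set where $(X_z)_{\rm red}$ is
smooth and $\cS$ is a subbundle. Choose a resolution $F'\to F$, isomorphic over $F^\circ$, on which $\cS$
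extends to a subbundle of $E$. Denote its rank by $s$, and the quotient, of rank $q=r-s$, by $\cQ$. The
form
\[
\gamma=\frac{c_1(\cS,h)}s-\frac{c_1(\cQ,h)}q
\]
is smooth on $F'$, and $\int_{F'}\gamma\wedge\omega>0$.

A proper analytic subset has capacity zero. Thus there are smooth functions $0\le\chi\le1$, with compact
support in $F^\circ$, which tend to $1$ pointwise on $F^\circ$ and for which
$\int d\chi\wedge d^c\chi\wedge\omega$ tends to $0$. Let $\Pi$ be the orthogonal projection to $\cS$. We
choose $u$ equal to $\chi\Pi$ on each unstable component, and zero on the other components of the $X_z$.
Such a $u$ exists by a partition of unity. The subsheaves $\cS$ are canonical, so by averaging we can make
the functions $\chi$, and then $u$, invariant under conjugation.

On $F^\circ$ we have $c_1(\cS,h_t)=c_1(\cS,h)+st\,dd^c\chi$ and $c_1(\cQ,h_t)=c_1(\cQ,h)$. Curvature
decreases in subbundles, so $\tr(\Pi R_t)\ge c_1(\cS,h_t)$. Since $\omega$ is a product of semipositive
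forms, the integrand in \eqref{eq:variation} is at most $-sq\,\chi\,(\gamma+t\,dd^c\chi)\wedge\omega$. The
contribution of $F$ is therefore at most its multiplicity times
\[
sq\Bigl(-\tau\int\chi\,\gamma\wedge\omega+\frac{\tau^2}2\int d\chi\wedge d^c\chi\wedge\omega\Bigr).
\]
For fixed $\tau$, this tends to $-sq\,\tau\int_{F'}\gamma\wedge\omega$ as $\chi\to1$. Since $\tau$ is
arbitrary, the theorem follows.
\end{proof}

\subsection{Examples}

\begin{Example}\label{ex:elliptic}
Let $Y$ be an elliptic curve over $\Spec(O_K)$ with good reduction everywhere, and let $X=Y\times_{O_K}Y$.
Let $\ol{\mathcal P}$ be the Poincar\'e bundle with its canonical metric, and
$\ol E=\ol\OO_X\oplus\ol{\mathcal P}$. Then $E$ is strongly semistable on every fiber of a projection
$f:X\to Y$, and
\[
\alpha=\adis_{X/Y}(\ol E)=-f_*\ac_1(\ol{\mathcal P})^2 .
\]
The class $\alpha$ has degree $2$ on the curve $Y_K$. Torsion points have height zero with respect to
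$\alpha$, since $\ol{\mathcal P}$ is torsion on the corresponding fibers.

Suppose that $\alpha$ has a representative $(D,g)$ with $D\ge0$ and $g\ge0$. Then $g$ vanishes at every
torsion point outside $D$. These points are dense in $Y(\CC)$, so $g=0$ outside $D$. This is impossible,
because $D$ has a horizontal component. Thus no positive multiple of $\alpha$ has a non-zero small section,
although $\alpha$ is weakly positive at every point. The mechanism is the same as in the failure of the
Dirichlet property studied by Chen and Moriwaki \cite{CM}.
\end{Example}

\begin{Example}\label{ex:degenerate}
Let $X=\PP^2_\ZZ$, $Y=\Spec(\ZZ)$ and $E=\OO\oplus\OO(1)$. Let $\ol H_1$ be the trivial line bundle with
$\|1\|=e^{-1}$. It is nef, and every sheaf has slope zero with respect to it. However, for every metric $h$,
\[
\adeg\ \adis_{X/Y}(E,h;\ol H_1)=\deg\bigl(4c_2(E)-c_1(E)^2\bigr)=-1 .
\]
So Theorem~\ref{thm:A} fails without the non-degeneracy of $H$.
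\end{Example}

\end{document}
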